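# Learning exact team-Nash equilibria: sharp rates for Team-FP and a near-optimal variant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dönmez, Arslantaş and Sayin proved that Team-Fictitious Play (Team-FP) at temperature $\tau$ has asymptotic team-Nash gap at most $\tau\log|A|$ in zero-sum potential team games. They left open both rates and exact convergence. We show that their algorithm converges to a single point at rate $\tilde O(k^{-1/2})$, and we find the sharp bound on the limiting gap. With cooling, the gap tends to zero at rate $O(1/\log k)$, and no deterministic parameter schedule does better. We then give a best-reply variant that converges to an exact team-Nash equilibrium with gap $O(k^{-1/2}\log^2k)$. The exponent $1/2$ is optimal among all learning rules with the same revision constraints.

## 1. Setting and previous results

There are $M\ge2$ teams. Team $m$ has $n_m\le n$ agents. Its joint action set $X_m$ is the product of its members' finite action sets and has size $N_m\le N$. Put $|A|=\prod_mN_m$ and $\Pi=\prod_m\Delta(X_m)$.

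In a *zero-sum potential team game* (ZSPTG) there are potentials $\phi^m(a)=\sum_{l\ne m}\phi^{ml}(a^m,a^l)$ with $\sum_m\phi^m\equiv0$. A unilateral deviation by an agent $i$ of team $m$ changes its payoff $u^i$ and the potential $\phi^m$ by the same amount. The *team-Nash gap* is
$$\mathrm{TNG}(\pi)=\sum_m\Big[\max_{a\in X_m}\phi^m(a,\pi^{-m})-\phi^m(\pi)\Big].$$
Its zeros are the *team-Nash equilibria* (TNE). Write $\operatorname{osc}f=\max f-\min f$. We rescale payoffs and temperatures so that $\operatorname{osc}\phi^m(\cdot,a^{-m})\le1$ for all $m$ and $a^{-m}$.

**Revision protocols.** In each round $k\ge1$ some agents may revise, and the others repeat their actions.

- Under *single revision*, one uniformly random agent per team revises. We set $\chi=0$.
- Under *independent revision*, each agent revises independently with probability $\delta_k\in(0,1]$. We set $\chi=1$.

Let $a_k$ be the profile played, $x_k\in\Pi$ its indicator vector, and $\hat\pi_k=\frac1k\sum_{j\le k}x_j$.

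**Team-FP** [1]. A reviser $i$ in team $m$ chooses $a^i$ with probability proportional to $\exp\big(u^i(a^i,a_{k-1}^{-i},\pi_k^{-m})/\tau_k\big)$, where $a^{-i}$ lists its teammates' actions. Beliefs follow $\pi_{k+1}=\pi_k+\alpha_k(x_k-\pi_k)$. The initial values $a_0,\pi_1$ are arbitrary, so they absorb round $0$ of [1].

Put $B_k=\prod_{1\le j<k}(1-\alpha_j)^{-1}$ and $b_k=B_{k+1}-B_k=\alpha_kB_{k+1}$. Then $B_k\pi_k=\pi_1+\sum_{j<k}b_jx_j$. The step-size assumption of [1] includes $\alpha_k\in[0,1]$, $\sum\alpha_k=\infty$ and $\alpha_k-\alpha_{k+1}\ge\alpha_k\alpha_{k+1}$ for $k\ge0$. These imply
$$1\ge b_1\ge b_2\ge\cdots,\qquad B_k\to\infty.\tag{S}$$
The classical choice $\alpha_k=1/(k+1)$ gives $B_k=k$.

**Previous results.** To my knowledge, the best guarantee for this model is [1, Theorem 4.2]. For constant $\tau$ and $\delta$, almost surely,
$$\limsup_k\mathrm{TNG}(\pi_k)\le\tau\log|A|+\chi\cdot(\text{a term that vanishes as }\delta\to0).$$
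Rates are known in two extreme cases.

- For one team in a fixed potential game, see [2].
- When each team is a single decision maker, the game is zero-sum polymatrix. No-regret learning then applies [3], and smoothed responses are analysed in [4, 5].

Neither case covers agents who must build a correlated strategy through unilateral moves while their opponents adapt. The preprint [6] studies smoothed responses in ZSPTGs with an added supervisor network. I have seen only part of it and make no detailed comparison.

## 2. New results

The first theorem concerns the algorithm of [1], unchanged. Let $\omega_m\ge0$ solve $\omega e^{\omega+1}=N_m-1$. Then $\omega_m<\log N_m$ whenever $N_m\ge2$.

**Theorem 1 (fixed temperature).** Let $\tau,\delta$ be constant and assume (S). Let $\pi^\tau$ be the unique profile with $\pi^{\tau,m}\propto\exp(\phi^m(\cdot,\pi^{\tau,-m})/\tau)$ for all $m$. For every $T$ and $\varepsilon\in(0,1)$, with probability at least $1-\varepsilon$,
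$$\|\pi_T-\pi^\tau\|_1\le C\sqrt{\frac{\log(3B_T/\varepsilon)}{B_T}}+\chi C_0\delta .$$
Here $C=C(M,N,n,\tau,\delta)$ and $C_0=C_0(M,N,n,\tau)$. Almost surely, $\|\pi_k-\pi^\tau\|_1\le\chi C_0\delta+O(\sqrt{\log B_k/B_k})$. Moreover,
$$\mathrm{TNG}(\pi^\tau)\le\tau\sum_m\omega_m,$$
and for all action sets and all small $\tau$ some ZSPTG attains equality.

**Theorem 2 (exact convergence).** Let $\alpha_k=1/(k+1)$ and $\tau_k=c/\log(k+1)$. Use single revision with $c>1$, or independent revision with $c>2$ and $\delta_k=k^{-1/2}$. Then, almost surely,
$$\limsup_k\,(\log k)\,\mathrm{TNG}(\pi_k)\le c\log|A|.$$
Under single revision, convergence can fail for every $c<1$.

**Theorem 3 (lower bounds).** There is a ZSPTG with three agents, each with two actions, in which the following hold.

(a) Run Team-FP under either protocol, with any deterministic sequences $\tau_k>0$, $\delta_k\in(0,1]$ and $\alpha_k\in[0,1]$ such that $\sum\alpha_k=\infty$. Then $\limsup_k(\log k)\,\mathrm{TNG}(\pi_k)\ge1/64$ almost surely.

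(b) Under single revision, every learning rule has $\limsup_k\sqrt k\,\mathrm{TNG}(\hat\pi_k)\ge1/8$. Under independent revision with constant $\delta<1$, the same holds almost surely with constant $\sqrt{1-\delta}/8$, for every rule in which agents act independently given the past.

Thus the best worst-case rate of Team-FP over deterministic schedules is $\Theta(1/\log k)$. The following rule nearly attains the bound in (b).

**Anchored Team-FP.** Set $\kappa=4MN$, $\mu=2\kappa+1$ and $\gamma=4n\mu$. Epoch $j$ consists of $S_j$ blocks of $\ell_j$ rounds. Within an epoch we use the following notation.

- $\theta=\sqrt{S_j}$.
- The *anchor* $\bar\pi\in\Pi$ is the empirical frequency profile of the previous epoch. It is uniform in the first epoch.
- $\xi_t\in\Pi$ is the empirical frequency profile of block $t$, and $Q_t=\sum_{s<t}\xi_s$.
- $\hat a_t^m$ is team $m$'s last joint action in block $t$, and $\hat a^m_0$ is its joint action when the epoch begins.

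Each joint action $a\in X_m$ carries a *credit*, defined by $w_1^m=0$ and
$$w^m_{t+1}(a)=w^m_t(a)+\gamma-r^m_t\mathbf 1\{a=\hat a^m_t\},\qquad r^m_t=\min\{\theta,w^m_t(\hat a^m_t)\}.$$
During block $t$, a reviser $i$ in team $m$ maximizes, over its own coordinate of $a\in X_m$,
$$(t-1)\,u^i\Big(a,\frac{Q_t^{-m}}{t-1}\Big)+\kappa\big[(t-1)\bar\pi^m(a)-Q_t^m(a)\big]+w_t^m(a)+\theta\,\mathbf 1\{a=\hat a^m_{t-1}\}.$$
The other coordinates are its teammates' last actions, and the first term is $0$ when $t=1$. The reviser keeps its current action if that action is optimal.

So each agent best-replies to fictitious-play beliefs, with a bonus computed from its own team's past play. It uses only its own payoff function. There are no messages and no correlation device.

**Theorem 4 (near-optimal rate).** Run Anchored Team-FP in any ZSPTG, under single revision or under independent revision with any constant $\delta\in(0,1)$.

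(a) If $S_j=\lceil e^{\sqrt j}\rceil$ and $\ell_j=j$, then almost surely $\hat\pi_k$ converges to an exact TNE, and
$$\mathrm{TNG}(\hat\pi_k)=O(k^{-1/2}\log^2k).$$
The implied constant depends on the game.

(b) If $S_j=j^2$ and $\ell_j=\lceil\log^2(j+1)\rceil$, then $\mathbb E\,\mathrm{TNG}(\hat\pi_k)\le C(\log^2k/k)^{1/3}$ for all $k\ge2$. Here $C$ depends only on $M,N,n,\delta$.

**Scope.** The variant needs a common clock, bounds on $M,N,n$ and the payoff range, and observation of the whole own team. Constants depend on $N$, which is exponential in team size. I do not prove the exponent $1/2$ with a constant uniform over games.

## 3. Preliminaries

Let $G$ be the block matrix with off-diagonal blocks $\phi^{ml}$ and zero diagonal blocks, so that $(G\pi)^m=\phi^m(\cdot,\pi^{-m})$. The zero-sum condition says $\langle\pi,G\pi\rangle=0$ on $\Pi$. Applying it to $x$, $y$ and $(x+y)/2$, and extending bilinearly, gives
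$$\langle x,Gy\rangle=-\langle y,Gx\rangle\qquad(x,y\in\operatorname{span}\Pi).\tag{1}$$
For $x\in\Pi$, the difference $(Gx)^m(a)-(Gx)^m(a')$ is the mean, under the product measure $x^{-m}$, of a function bounded by $1$. Hence
$$\operatorname{osc}(Gx)^m\le1,\qquad\operatorname{osc}(Gx-Gy)^m\le\|x-y\|_1\qquad(x,y\in\Pi).\tag{2}$$
Also $\mathrm{TNG}(\pi)=\max_{x\in\Pi}\langle x,G\pi\rangle\le M$. By (1) and (2), TNG is $1$-Lipschitz for $\|\cdot\|_1$.

Define
$$L_\tau(\pi)=\tau\sum_m\log\sum_{a\in X_m}e^{(G\pi)^m(a)/\tau}.$$
This function is nondecreasing in $\tau$ and is at least $\mathrm{TNG}(\pi)$. Let $\nu_k\in\Pi$ be given by $\nu_k^m\propto\exp((G\pi_k)^m/\tau_k)$. Hoeffding's lemma and (2) give
$$L_{\tau_k}(\pi_{k+1})\le L_{\tau_k}(\pi_k)+\alpha_k\langle\nu_k,G(x_k-\pi_k)\rangle+\frac{M\alpha_k^2}{2\tau_k}.\tag{3}$$

For nonincreasing $\tau_k$, put $\eta_k=2\alpha_k/\tau_k+1/\tau_{k+1}-1/\tau_k$. This bounds the oscillation of the one-step change in $(G\pi_k)^m/\tau_k$. Using also $|s-t|\le\frac{s+t}2|\log s-\log t|$, we get
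$$\|\log\nu^m_{k+1}-\log\nu^m_k\|_\infty\le\eta_k,\qquad\|\nu^m_{k+1}-\nu^m_k\|_1\le\eta_k.\tag{4}$$

## 4. Tracking a moving Gibbs distribution

We use the Poisson-equation method of stochastic approximation [7], with explicit bounds. Fix a team and drop its index. In this section and the next, $\|\cdot\|$ is the sup norm.

A *line* in $X$ is obtained by fixing the actions of all agents but one. Two distinct points on a line are *neighbours*. For a positive distribution $\nu$, let $\bar h_I$ be the $\nu$-average of $h$ on the line $I$. Put
$$\mathcal L_\nu h(a)=\sum_i\big(\bar h_{I_i(a)}-h(a)\big),$$
where $I_i(a)$ is agent $i$'s line through $a$.

The symmetric form $\mathcal E_\nu(h,f)=-\sum_a\nu(a)f(a)\mathcal L_\nu h(a)$ satisfies
$$\mathcal E_\nu(h,h)=\sum_I\sum_{a\in I}\nu(a)(h(a)-\bar h_I)^2=\sum_I\sum_{\{a,a'\}\subset I}c_\nu(a,a')(h(a)-h(a'))^2,$$
where $c_\nu(a,a')=\nu(a)\nu(a')/\nu(I)$. Its kernel consists of the constants. Fix $o\in X$. For each $\sigma$ with $\sum_a\sigma(a)=0$ there is therefore a unique $h=h[\nu,\sigma]$ with $-\nu\,\mathcal L_\nu h=\sigma$ and $h(o)=0$.

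**Lemma 5.** Suppose $\sum_a1/\nu(a)\le W$, $\sum_a1/\nu'(a)\le W$ and $\|\log\nu'-\log\nu\|\le\eta$. Then
$$\operatorname{osc}h[\nu,\sigma]\le W\|\sigma\|_1,\qquad\|h[\nu',\sigma']-h[\nu,\sigma]\|\le W\big(4\eta\|\sigma\|_1+\|\sigma'-\sigma\|_1\big).$$

*Proof.* Join two points by a path that changes each coordinate at most once. Split each increment of a function $f$ along the path at the corresponding line average. Each point of the path appears at most twice, so Cauchy–Schwarz gives
$$(\operatorname{osc}f)^2\le2W\mathcal E_\nu(f,f).\tag{5}$$
For $h=h[\nu,\sigma]$ we have $\mathcal E_\nu(h,h)=\langle\sigma,h\rangle\le\frac12\|\sigma\|_1\operatorname{osc}h$. With (5), this proves the first claim and gives $\mathcal E_\nu(h,h)\le W\|\sigma\|_1^2/2$.

By linearity in $\sigma$, it suffices to prove the second claim for $\sigma'=\sigma$. If $\eta\ge1/2$, it follows from the first claim.

Otherwise, $|\log(c_{\nu'}/c_\nu)|\le3\eta$ gives
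$$|c_{\nu'}-c_\nu|\le2\sinh(3\eta/2)\sqrt{c_\nu c_{\nu'}}\le4\eta\sqrt{c_\nu c_{\nu'}}.$$
Let $h'=h[\nu',\sigma]$ and $f=h'-h$. Since $\mathcal E_\nu(h,f)=\langle\sigma,f\rangle=\mathcal E_{\nu'}(h',f)$,
$$\mathcal E_\nu(f,f)=\mathcal E_\nu(h',f)-\mathcal E_{\nu'}(h',f)\le4\eta\sqrt{\mathcal E_{\nu'}(h',h')\,\mathcal E_\nu(f,f)}.$$
Thus $\mathcal E_\nu(f,f)\le8\eta^2W\|\sigma\|_1^2$. Now apply (5) and $f(o)=0$. ∎

Let $\mathcal F_k$ be the history before round $k$. Assume that $\tau_k$ and $\delta_k$ are deterministic and nonincreasing. For a horizon $T$ put $W=N^2e^{1/\tau_T}$, so that $\sum_a1/\nu_k(a)\le W$ for $k\le T$. Put $R=nW$ under single revision and $R=W/\delta_T$ under independent revision.

**Lemma 6.** Let $g_k:X\to[-1,1]$ be $\mathcal F_k$-measurable with $\langle\nu_k,g_k\rangle=0$, and let $0<\lambda\le1/(4R)$. With probability at least $1-\varepsilon$,
$$\begin{aligned}\sum_{k\le T}g_k(a_k)\le{}&\frac{\log(3/\varepsilon)}\lambda+2\lambda R\sum_{k\le T}\|g_k\|^2+4\chi n^2W\sum_{k\le T}\delta_k\|g_k\|\\&+10R\Big(1+\sum_{k<T}\big(\eta_k+\|g_{k+1}-g_k\|\big)\Big).\end{aligned}$$
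If $\sum_{k\le T}\|g_k\|\le V$ for a constant $V$, the first two terms may be replaced by $5\sqrt{RV\log(3/\varepsilon)}$.

*Proof.* Under single revision write $\delta_k=1/n_m$. Set $h_k=h[\nu_k,\nu_kg_k/\delta_k]$ and $\tilde h_k=h_k-g_k$. Then $\delta_k\mathcal L_{\nu_k}h_k=-g_k$, and
$$\|h_k\|\le\operatorname{osc}h_k\le W\|g_k\|/\delta_k\le R\|g_k\|.$$

By the potential property, a lone reviser samples from $\nu_k$ conditioned on its line. With $s\ge2$ revisers, the expected increment of $h_k$ differs from the sum of the $s$ lone-reviser increments by at most $(s+1)\operatorname{osc}h_k\le2s(s-1)\operatorname{osc}h_k$. Since $\mathbb E\,s(s-1)\le\chi n^2\delta_k^2$,
$$\mathbb E[h_k(a_k)\mid\mathcal F_k]=\tilde h_k(a_{k-1})+e_k,\qquad|e_k|\le2\chi n^2W\delta_k\|g_k\|.$$

We have $\lambda\|h_k\|\le\frac14$ and $\lambda\|\tilde h_k\|\le\frac12$. The positive variable
$$Z=\prod_{k\le T}\frac{1+\lambda h_k(a_k)}{1+\lambda\tilde h_k(a_{k-1})+\lambda e_k}$$
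has mean one, so $\log Z\le\log(1/\varepsilon)$ with probability at least $1-\varepsilon$.

By concavity of the logarithm, the logarithm of the $k$th factor is at least
$$\log\frac{1+\lambda\tilde h_k(a_k)}{1+\lambda\tilde h_k(a_{k-1})}+\lambda g_k(a_k)-2\lambda^2R\|g_k\|^2-2\lambda|e_k|.$$
By telescoping, the first terms sum to at least $-\log3-2\lambda\sum_{k<T}\|\tilde h_{k+1}-\tilde h_k\|$. Lemma 5 and (4) give
$$\|\tilde h_{k+1}-\tilde h_k\|\le5R\eta_k+2R\|g_{k+1}-g_k\|+W(\delta_{k+1}^{-1}-\delta_k^{-1}).$$
Summing and rearranging proves the inequality.

For the last claim, take $\lambda=\frac14\sqrt{\log(3/\varepsilon)/(RV)}$ if $R\log(3/\varepsilon)\le V$. Otherwise the trivial bound $\sum g_k(a_k)\le V$ suffices. ∎

## 5. Upper bounds for Team-FP

### Proof of Theorem 1

The profile $\pi^\tau$ exists by Brouwer's theorem. Its uniqueness, and the use of relative entropy as a Lyapunov function, are known for polymatrix games [4, 5]. Write KL for relative entropy summed over teams.

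If $\nu^m\propto\exp((G\pi)^m/\tau)$ for all $m$, then $G\pi-\tau\log\nu$ is constant on each $X_m$. Therefore
$$\langle\nu-\pi^\tau,G(\pi^\tau-\pi)\rangle=-\tau\,\mathrm{KL}(\nu\|\pi^\tau)-\tau\,\mathrm{KL}(\pi^\tau\|\nu).\tag{6}$$
When $\nu=\pi$, the left side vanishes by (1). This proves uniqueness.

**The rate.** Put $d_k=\|\nu_k-\pi^\tau\|_1$ and
$$D_k=\tau\,\mathrm{KL}(\pi^\tau\|\nu_k)=L_\tau(\pi_k)-\langle\pi^\tau,G\pi_k\rangle+\text{const}.$$
By (3),
$$D_{k+1}\le D_k+\alpha_k\langle\nu_k-\pi^\tau,G(x_k-\pi_k)\rangle+\frac{M\alpha_k^2}{2\tau}.$$
Split $x_k-\pi_k=(x_k-\nu_k)+(\nu_k-\pi^\tau)+(\pi^\tau-\pi_k)$. By (1), the first piece contributes $\langle x_k-\nu_k,v_k\rangle$ with $v_k=G(\pi^\tau-\nu_k)$, and the second contributes $0$. By (6) and Pinsker's inequality, the third contributes at most $-D_k-\tau d_k^2/(2M)$. Multiplying by $B_{k+1}$ gives
$$B_{k+1}D_{k+1}\le B_kD_k-\frac\tau{2M}b_kd_k^2+\sum_mg_k^m(a_k^m)+\frac{M\alpha_k}{2\tau},\tag{7}$$
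where $g_k^m=b_k\big(v_k^m-\langle\nu_k^m,v_k^m\rangle\big)$.

By (2) and (4), $\|g_k^m\|\le b_k\min(d_k,2)$ and $\|g^m_{k+1}-g^m_k\|\le2(b_k-b_{k+1})+C\alpha_k$. Also $\sum_{k<T}\alpha_k\le\log B_T$ and $0\le D_k\le C$. Write
$$\Lambda=\log(3B_T/\varepsilon),\qquad\beta=4\chi n^2W\delta,\qquad\bar d^{\,2}=B_T^{-1}\sum_{k<T}b_kd_k^2.$$
We may assume $\Lambda\le B_T$, since otherwise the theorem is trivial. Cauchy–Schwarz gives $\sum_{k<T}b_kd_k\le B_T\bar d$.

Apply Lemma 6 to each sequence $g^m_k/2$, with $\lambda=\min(1,\tau/M^2)/(4R)$ and failure probability $\varepsilon/(2M)$. Summing (7) shows that, with probability at least $1-\varepsilon/2$,
$$\frac\tau{4M}\bar d^{\,2}\le\frac{C\Lambda}{B_T}+M\beta\bar d,\qquad\text{hence}\qquad\bar d\le C\sqrt{\Lambda/B_T}+\frac{4M^2\beta}\tau.$$

Next apply the second form of Lemma 6 to $b_k(\mathbf 1_H-\nu_k^m(H))$, with $V=B_T$, for every $m$ and every $H\subset X_m$. By a union bound, with probability at least $1-\varepsilon/2$,
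$$\Big\|\sum_{k<T}b_k(x_k-\nu_k)\Big\|_1\le C\sqrt{\Lambda B_T}+2M\beta B_T.$$
Since $B_T(\pi_T-\pi^\tau)=\pi_1-\pi^\tau+\sum_{k<T}b_k(x_k-\pi^\tau)$, these two estimates prove the stated bound, with $C_0=4n^2N^2e^{1/\tau}(4M^2/\tau+2M)$.

For the almost sure claim, let $T_j$ be the first time at which $B_{T_j}\ge j$. Apply the bound at $T_j$ with $\varepsilon=j^{-2}$ and use Borel–Cantelli. For $T_j\le k<T_{j+1}$ we have $\|\pi_k-\pi_{T_j}\|_1\le2M/j$.

**The sharp constant.** Let $\tau t_a\ge0$ be the shortfall of $a\in X_m$ from a best response $a^*$ to $\pi^\tau$. Team $m$'s gap is
$$\tau\,\frac{\sum_{a\ne a^*}t_ae^{-t_a}}{1+\sum_{a\ne a^*}e^{-t_a}}.$$
This is at most $\tau\omega_m$ if and only if $\sum_{a\ne a^*}(t_a-\omega_m)e^{-t_a}\le\omega_m$. Each summand is at most $e^{-\omega_m-1}$, with equality at $t_a=1+\omega_m$. The bound follows from the definition of $\omega_m$.

Equality holds for $\phi^m=\psi^m(a^m)-\psi^{m+1}(a^{m+1})$, with indices mod $M$, where $\psi^m$ is $\tau(1+\omega_m)$ times the indicator of one joint action. This game meets our normalization for small $\tau$. ∎

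### Proof of Theorem 2

Let $L_k=L_{\tau_k}(\pi_k)$. Entropy is at most $\log|A|$, so $\langle\nu_k,G\pi_k\rangle\ge L_k-\tau_k\log|A|$. By (1),
$$\langle\nu_k,Gx_k\rangle=\sum_mg_k^m(a_k^m),\qquad g_k^m=\langle\nu_k^m,(G\nu_k)^m\rangle-(G\nu_k)^m.$$
Since $\tau_k$ decreases, (3) gives
$$(k+1)L_{k+1}\le kL_k+\tau_k\log|A|+\sum_mg_k^m(a_k^m)+\frac M{2(k+1)\tau_k}.\tag{8}$$
Here $\|g_k^m\|\le1$, $\|g_{k+1}^m-g_k^m\|\le(M+1)\eta_k$ and $\sum_{k\le T}\eta_k=O(\log^2T)$. Lemma 6 with $V=T$ and $\varepsilon=T^{-2}$, together with Borel–Cantelli, shows that almost surely
$$\sum_m\sum_{k\le T}g_k^m(a_k^m)\le O\big(\sqrt{RT\log T}+R\log^2T+\chi W\sqrt T\big).$$
We have $W=O(T^{1/c})$ and $R=O(T^{1/c+\chi/2})$, where $1/c+\chi/2<1$. So the right side is $o(T/\log T)$. Summing (8), and using $\mathrm{TNG}(\pi_k)\le L_k$ and $\sum_{k\le T}\tau_k\sim cT/\log T$, proves the bound.

For $c<1$ we use the classical annealing trap [8]. Two agents with actions $0,1$ face an opponent with one action. Their potential is $1$ at $11$, is $c'\in(c,1)$ at $00$, and is $0$ elsewhere. The probability of leaving $00$ in round $k$ is at most $(k+1)^{-c'/c}$, which is summable. So a team starting at $00$ stays there forever with positive probability, and then its gap tends to $1-c'$. ∎

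## 6. Proof of Theorem 3

Team 1 has two agents with actions in $\{0,1\}$. Let $Y$ be their average action and $U$ the indicator that their actions differ (a *mismatch*). Team 2 is one agent with action $V\in\{-1,1\}$. All payoffs equal the team potentials
$$\phi^1=-\phi^2=\tfrac12\big[(Y-\tfrac34)V-U\big],$$
which meet our normalization. If $y,u,v$ are the means of $Y,U,V$ under $\pi$, then
$$2\,\mathrm{TNG}(\pi)=\max\{v/4,-3v/4\}+|y-\tfrac34|+u\ \ge\ |v|/4+|y-\tfrac34|+u.\tag{9}$$

**(a)** Let $y_k,v_k$ be the means under $\pi_k$, and let $\psi(t)=1/(1+e^t)$. A reviser in team 1 fails to copy its teammate's last action with probability
$$p_0=\psi\Big(\frac{1/2-v_k/4}{\tau_k}\Big)\quad\text{or}\quad p_1=\psi\Big(\frac{1/2+v_k/4}{\tau_k}\Big),$$
according as that action was $0$ or $1$. Write $\delta_k=1/2$ under single revision. Under both protocols,
$$\mathbb E[Y_k\mid\mathcal F_k]=Y_{k-1}+\delta_k\big(p_0(1-Y_{k-1})-p_1Y_{k-1}\big).\tag{10}$$

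Suppose the claim fails. Then, for some $r\ge2$, the event
$$\Omega=\{\mathrm{TNG}(\pi_k)\le1/(64\log k)\text{ for all }k\ge r\}$$
has positive probability. By (9), $y_k\to3/4$ on $\Omega$. By Lévy's zero–one law, after conditioning on an event in some $\mathcal F_{r'}$ with $r'\ge r$, we may assume $\mathbb P(\Omega)>8/9$. From now on $k>r'$.

Let $J_k$ be the indicator that the inequality defining $\Omega$ holds at times $r,\dots,k$. It is $\mathcal F_k$-measurable. Define deterministic numbers $s_k\in[0,1/3]$ by
$$s_k=\begin{cases}\frac23\psi(1/(2\tau_k))&\text{if }\tau_k>1/(8\log k),\\0&\text{otherwise.}\end{cases}$$
When $J_k=1$, both $p_0$ and $p_1$ lie in $[s_k,\,2s_k+k^{-2}]$. In the first case, (9) gives $|v_k|/(4\tau_k)\le1/4$, and we use that $\log\psi$ is $1$-Lipschitz and $e^{1/4}<4/3$. In the second case, $p_0,p_1\le e^{-1/(4\tau_k)}\le k^{-2}$.

*Case $\sum\delta_ks_k<\infty$.* By the conditional Borel–Cantelli lemma, almost surely on $\Omega$ only finitely many failures to copy occur. After the last one, matched profiles are absorbing. So $Y_k$ is eventually constant, and $y_k$ tends to $0$, $1/2$ or $1$. This contradicts $y_k\to3/4$.

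*Case $\sum\delta_ks_k=\infty$.* Put $m_k=\mathbb E[Y_kJ_k]$. From (10) and $J_k\le J_{k-1}$,
$$m_k-\tfrac23\le(1-3\delta_ks_k)(m_{k-1}-\tfrac23)+k^{-2}.$$
Hence $\limsup m_k\le2/3$. Moreover,
$$\mathbb E[y_{k+1}\mathbf 1_\Omega]\le(1-\alpha_k)\mathbb E[y_k\mathbf 1_\Omega]+\alpha_km_k.$$
Since $\sum\alpha_k=\infty$, we get $\frac34\mathbb P(\Omega)\le\frac23$. This contradicts $\mathbb P(\Omega)>8/9$.

**(b)** Suppose $\mathrm{TNG}(\hat\pi_k)\le c/\sqrt k$ for all large $k$. Take $T$ large and put $h=2c\sqrt{2T}$. By (9), at most $h$ of the first $2T$ rounds are mismatches, and $|\sum_{j\le k}(Y_j-\frac34)|\le h$ for $T\le k\le2T$.

A run of rounds at $00$, or at $11$, moves this sum monotonically by at least $1/4$ per round. So any such run within $(T,2T]$ has length at most $8h$.

Under single revision, successive maximal runs are separated by mismatches. Hence $T\le h+8h(h+1)=64c^2T+O(\sqrt T)$, and so $c\ge1/8$.

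Under independent revision, a run can also end with a double switch. From a matched profile the agents switch independently, with conditional probabilities $q_1,q_2\le\delta$. These satisfy
$$q_1q_2\le\frac\delta{2(1-\delta)}\big[q_1(1-q_2)+q_2(1-q_1)\big].$$
By Lévy's extension of Borel–Cantelli, a count of adapted events and the sum of their conditional probabilities are almost surely either both finite or asymptotically equal. So by time $2T$ at most $\delta h/(1-\delta)+O(1)$ runs end in double switches. There are thus at most $h/(1-\delta)+O(1)$ runs, which gives $c\ge\sqrt{1-\delta}/8$. ∎

## 7. Proof of Theorem 4

We show that each epoch carries out one step of the proximal point method [9]. The credits lift the team out of local optima, in the spirit of the breakout method [10]. The negative feedback on counts resembles herding [11].

Fix an epoch with $S$ blocks, and put $F(x)=Gx+\kappa(\bar\pi-x)$. By Brouwer's theorem, the map $x\mapsto\operatorname{Proj}_\Pi(x+F(x))$ has a fixed point $p$. It satisfies
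$$\langle F(p),x-p\rangle\le0\qquad(x\in\Pi).\tag{11}$$
Equivalently, each $p^m$ is supported on maximizers of $F(p)^m$.

Let $\Phi_t=\sum_{s<t}F(\xi_s)$ and $z_t=\Phi_t+w_t$. Note that $\operatorname{osc}(\Phi_{t+1}-\Phi_t)^m\le1+2\kappa=\mu$. During block $t$, team $m$ runs best-reply dynamics in a fixed potential game, with potential
$$z_t^m+\theta\,\mathbf 1_{\hat a^m_{t-1}}.$$
A *local maximum* is a point with no neighbour of strictly larger potential. Local maxima are absorbing. Call the epoch *settled* if every team ends every block at a local maximum.

Away from local maxima, the team's only reviser is an agent who can strictly improve with probability at least $q$. Here $q=1/n$ or $q=\delta(1-\delta)^{n-1}$, according to the protocol. Fewer than $N$ consecutive such steps reach a local maximum. Therefore
$$\mathbb P(\text{epoch }j\text{ is not settled})\le MS_j(1-q^N)^{\lfloor\ell_j/N\rfloor}.\tag{12}$$

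**Lemma 7.** Let $E_t=Q_t-(t-1)p$ and $\bar E=\max_{t\le S+1}\|E_t\|_1$. In a settled epoch, $\bar E\le C\sqrt S$, where $C$ is polynomial in $M,N,n$.

*Proof.* We work with one team at a time and drop its index.

*Step 1: credits keep every joint action near the top.* Define the depth $D_t(a)=\max\Phi_t-z_t(a)$, and let $\rho=1-1/(2n)$. We prove by induction on $t$ that
$$D_t(a)\le\rho D_t(a')+4\theta\qquad\text{for all neighbours }a,a'.\tag{13}$$
A maximizer of $\Phi_t$ has depth at most $0$, and every point is within $n$ steps of it. So (13) at time $t$ implies
$$D_t\le4n\theta.\tag{14}$$

Initially $D_1=0$. The increment $D_{t+1}(a)-D_t(a)$ lies within $\mu$ of $-\gamma+r_t\mathbf 1\{a=\hat a_t\}$. Hence $D_t(a)-\rho D_t(a')$ increases by at most
$$-\frac\gamma{2n}+2\mu+r_t\mathbf 1\{a=\hat a_t\}=r_t\mathbf 1\{a=\hat a_t\}.$$
This preserves (13) when $a\ne\hat a_t$.

When $a=\hat a_t$, local maximality gives $D_t(a)\le D_t(a')+\theta$. By (14),
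$$D_t(a)-\rho D_t(a')\le\theta+D_t(a')/(2n)\le3\theta.$$
Since $r_t\le\theta$, (13) is again preserved.

*Step 2: few blocks are bad.* Call block $t$ *good* for the team if the team plays $\hat a_{t-1}$ throughout and $w_t(\hat a_t)<\theta$. Call it *bad* otherwise. By (14), in a good block
$$\Phi_t(\hat a_t)\ge\max\Phi_t-(4n+1)\theta.\tag{15}$$
Credits are nonnegative, so $\sum_tr_t\le N\gamma S$. Thus at most $N\gamma S/\theta$ blocks have $w_t(\hat a_t)\ge\theta$.

Suppose the team moves in block $t$. Then $\hat a_{t-1}$ is not a local maximum in that block, so $\hat a_t\ne\hat a_{t-1}$. Consequently $z_t(\hat a_t)\ge z_t(a')$ for every neighbour $a'$ of $\hat a_t$.

If the next block with a move is $t'$, then some neighbour satisfies $z_{t'}(a')>z_{t'}(\hat a_t)+\theta$. This forces $\sum_{t\le s<t'}(\mu+r_s)>\theta$. So the team moves in at most $1+(\mu+N\gamma)S/\theta$ blocks. Since $\theta=\sqrt S$, it has at most $C\sqrt S$ bad blocks.

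*Step 3: counts track $p$.* On the team's coordinates,
$$\Phi_t=(t-1)F(p)+GE_t-\kappa E_t,$$
and $GE_t$ has oscillation at most $\bar E$ there, by (2). The team's coordinates of $E_t$ sum to zero and are nonnegative off the support of $p$. So some $a'$ in that support has $E_t(a')\le0$, and this $a'$ maximizes $F(p)$.

If $a$ is played in a good block $t$, then (15) gives
$$-(4n+1)\theta\le\Phi_t(a)-\Phi_t(a')\le\bar E-\kappa E_t(a).$$
Hence $E_{t+1}(a)\le K:=1+(\bar E+(4n+1)\theta)/\kappa$.

For arbitrary $t$ and $a$, go back to the last good block before $t$ in which $a$ was played, or to the start of the epoch if there is none. This gives
$$E_t(a)\le K+\sum_{s\text{ bad}}\xi_s(a).$$
A vector with sum zero has $\ell_1$ norm equal to twice the sum of its positive entries. Summing over actions and teams, and using $\kappa=4MN$, we obtain
$$\bar E\le2MNK+C\sqrt S\le\bar E/2+C'\sqrt S.\qquad∎$$

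**Combining epochs.** Write $\bar\pi_j,p_j,\bar E_j$ for the quantities of epoch $j$, and $|\cdot|$ for the Euclidean norm. Then $\|\bar\pi_{j+1}-p_j\|_1\le\bar E_j/S_j$. By (11) and (1), for all $x\in\Pi$,
$$\langle x,Gp_j\rangle\le\kappa\langle p_j-\bar\pi_j,x-p_j\rangle=\frac\kappa2\big(|x-\bar\pi_j|^2-|x-p_j|^2-|p_j-\bar\pi_j|^2\big).\tag{16}$$
Suppose round $k$ lies in epoch $J$, and let $k_j$ of the first $k$ rounds lie in epoch $j$. Then
$$\Big\|k\hat\pi_k-\sum_{j\le J}k_jp_j\Big\|_1\le\sum_{j\le J}\ell_j(\bar E_j+2M)=:\Gamma_J.\tag{17}$$
Since TNG is $1$-Lipschitz,
$$k\,\mathrm{TNG}(\hat\pi_k)\le\max_{x\in\Pi}\sum_{j\le J}k_j\langle x,Gp_j\rangle+\Gamma_J.\tag{18}$$

**Proof of (a).** The bound (12) is summable. By Borel–Cantelli and Lemma 7, $\bar E_j=O(\sqrt{S_j})$ almost surely.

The set $\Pi^*$ of TNE is nonempty by Nash's theorem. It is cut out of $\Pi$ by the finitely many inequalities $\langle x,G\pi\rangle\le0$, where $x$ ranges over the vertices of $\Pi$. Hoffman's theorem [12] states that the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. So, for a constant $H$ depending on the game,
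$$d(\pi):=\operatorname{dist}(\pi,\Pi^*)\le H\,\mathrm{TNG}(\pi)\qquad(\pi\in\Pi).$$

We now use the standard error-bound argument for proximal steps. Maximizing the first inequality of (16) over $x$ gives
$$\mathrm{TNG}(p_j)\le\kappa\sqrt{2M}\,|p_j-\bar\pi_j|.$$
For $x\in\Pi^*$ we have $\langle x,Gp_j\rangle=-\langle p_j,Gx\rangle\ge0$. Taking $x\in\Pi^*$ nearest to $\bar\pi_j$ in (16) therefore gives
$$d(p_j)^2+|p_j-\bar\pi_j|^2\le d(\bar\pi_j)^2.$$
The last three displays imply $d(p_j)\le\varrho\,d(\bar\pi_j)$ for a fixed $\varrho<1$. Thus
$$d(\bar\pi_{j+1})\le\varrho\,d(\bar\pi_j)+O(S_j^{-1/2}).$$
Since $S_{j+1}/S_j\to1$, it follows that $d(\bar\pi_j)$, $|p_j-\bar\pi_j|$ and $\mathrm{TNG}(p_j)$ are all $O(S_j^{-1/2})$.

We have $\sum_{j\le J}\ell_jS_j=O(k)$ and $J\le1+\log^2k$. By (18) and Cauchy–Schwarz,
$$k\,\mathrm{TNG}(\hat\pi_k)=O\Big(\sum_{j\le J}\ell_j\sqrt{S_j}\Big)=O(J\sqrt k)=O(\sqrt k\log^2k).$$

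Finally, $|\bar\pi_{j+1}-\bar\pi_j|=O(S_j^{-1/2})$ is summable. So $\bar\pi_j$ and $p_j$ converge to a common point of $\Pi^*$. Since $\Gamma_J=o(k)$, (17) shows that $\hat\pi_k$ converges to the same point.

**Proof of (b).** All constants now depend only on $M,N,n,\delta$. We always have $\bar E_j\le2MS_j$. Hence (12) and Lemma 7 give $\mathbb E\bar E_j\le Cj$, and so $\mathbb E\Gamma_J\le C\ell_JJ^2$. By (16),
$$\langle x,Gp_j\rangle\le\frac\kappa2\big(|x-\bar\pi_j|^2-|x-\bar\pi_{j+1}|^2\big)+C\bar E_j/S_j.$$
For $j<J$ the weights $k_j=\ell_jS_j$ are nondecreasing. Summation by parts bounds the weighted sum of the first terms by $\kappa M\ell_JS_J$, uniformly in $x$. The weighted sum of the second terms is at most $C\Gamma_J$. Epoch $J$ contributes at most $M\ell_JS_J$ to the sum in (18). Therefore
$$k\,\mathbb E\,\mathrm{TNG}(\hat\pi_k)\le C\ell_JJ^2.$$
Since $k\asymp\ell_JJ^3$, the expected gap is at most $C(\ell_J/k)^{1/3}\le C'(\log^2k/k)^{1/3}$. ∎
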